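\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\ind}{ind}

\title{Almost all subrings of $\Z^n$ have corank $n-1$ when $n\ge 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The corank of a finite index subring $R\subseteq \Z^n$ is the rank of the group $\Z^n/R$, and is at most $n-1$. Isham and Kaplan proved that for $n\ge 7$ the subrings of corank at most roughly $0.343n$ have density zero. We give a short proof of their theorem in its sharp form: for every $n\ge 6$, the subrings of corank less than $n-1$ have density zero. The proof does not need to know how fast the number of subrings grows. It combines a general theorem of du Sautoy and Grunewald with an elementary inequality, which comes from gluing subrings along a common projection.
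\end{abstract}

\maketitle

\section{Introduction}

A random sublattice of $\Z^n$ usually has cyclic quotient. Isham and Kaplan \cite{IK} discovered that a random subring behaves very differently. In this article we give a short proof of their theorem, and the proof shows that for $n\ge 6$ the quotient by a random subring needs as many generators as it possibly can.

We first fix some terminology. By a \emph{sublattice} of $\Z^n$ we mean a subgroup of finite index, and its \emph{corank} is the least number of generators of the quotient. Vectors are multiplied coordinate by coordinate. A \emph{subring} is a multiplicatively closed sublattice containing $(1,\ldots,1)$. Its corank is at most $n-1$; see Section \ref{sec:counting}.

\begin{question}
When the subrings of $\Z^n$ are ordered by index, which coranks occur a positive proportion of the time?
\end{question}

For sublattices the corresponding question is settled. Work of Petrogradsky \cite{petro} and of Nguyen and Shparlinski \cite{ns} shows that about $85\%$ of the quotients are cyclic when $n$ is large, and Chinta, Kaplan, and Koplewitz \cite{CKK} find the density of each corank.

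Let $N_n(X)$ count the subrings of $\Z^n$ of index less than $X$, let $H_{n,k}(X)$ count those among them of corank at most $k$, and write
\[
p^R_{n,k}=\lim_{X\to\infty}\frac{H_{n,k}(X)}{N_n(X)}.
\]
The main result of Isham and Kaplan is the following.

\begin{thm}\cite[Theorem 1.3]{IK}\label{thm:IK}
Let $1\le k<n$. Then $p^R_{n,k}=0$ in each of these cases:
\begin{enumerate}
\item $n\ge 6$ and $k\le 3$;
\item $n\ge 7$ and $k=4$;
\item $n\ge 7$ and $k\le (6-4\sqrt2)n+2\sqrt2-\frac83$.
\end{enumerate}
\end{thm}

We prove a single statement that contains all three cases.

\begin{thm}\label{thm:main}
If $n\ge 6$ and $1\le k\le n-2$, then $p^R_{n,k}=0$.
\end{thm}

\noindent Theorem \ref{thm:IK} follows at once; in case (3) we have $k<\frac n2+1\le n-2$. Theorem \ref{thm:main} also shows that the subrings of $\Z^6$ of corank $4$ have density zero, a case left open in \cite[Section 5]{IK}. Both hypotheses are sharp, since $p^R_{n,n-1}=1$, and since $p^R_{n,1}>0$ for $2\le n\le 5$ by \cite[Section 5]{IK}.

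Isham and Kaplan estimate $H_{n,k}(X)$ and $N_n(X)$ separately. For the first, they analyze matrices in Hermite normal form, derive exact formulas in corank at most $3$ from generating functions of Liu \cite{Liu}, and in higher corank apply the upper bounds of Kaplan, Marcinek, and Takloo-Bighash \cite{kmt}. For the second they use a lower bound of Isham \cite{isham}, with a separate argument when $n=6$. The gap between the known upper and lower bounds is what limits the range of $k$. Exact formulas are also hard to come by. Blas Pereda and Sulca \cite{BPS} have recently counted the subrings of $\Z^4$ with each quotient, but Ray \cite{Ray} shows that the number of subrings of $\Z^{10}$ of index $p^{17}$ is not a polynomial in $p$.

Our approach is to compare different coranks directly. Multiplicatively closed sublattices with a common projection can be glued along it, and the result has larger corank. Together with the inequality $w\le 1+w^r$, this shows that in each Euler factor of the subring zeta function the intermediate coranks contribute, up to a constant, no more than coranks $1$ and $n-1$. It follows that corank $n-1$ occurs at enough primes for a sieve to finish the proof.

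The only result that we quote is a theorem of du Sautoy and Grunewald \cite{dSG}, which is also used in \cite{IK}. That theorem is deep, but it applies equally to every ring structure on $\Z^n$, including the zero multiplication, for which most quotients are cyclic. We never need the value of the growth exponent that it provides. Our argument gives no rate of convergence, and it does not recover the separate asymptotic formulas of \cite[Theorem 1.4]{IK}.

In Section \ref{sec:counting} we set up the zeta function and the sieve. In Section \ref{sec:main} we state the local inequality and deduce Theorem \ref{thm:main} from it. We prove the inequality in Section \ref{sec:fiber}.

\section{Counting subrings and multiplicatively closed sublattices}\label{sec:counting}

Let $\MM_k$ be the set of multiplicatively closed sublattices of $\Z^k$, and for $M\in\MM_k$ put $\ind(M)=[\Z^k:M]$. The letter $p$ always denotes a prime and $s$ a real number. Sums of nonnegative terms take values in $[0,\infty]$.

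Suppose that $M\in\MM_k$ contains a vector $u$ with $u_i=1$. Identify $\{x\in\Z^k: x_i=0\}$ with $\Z^{k-1}$, and let $M'=M\cap\Z^{k-1}\in\MM_{k-1}$. Writing $x=x_iu+(x-x_iu)$ shows that
\begin{equation}\label{eq:split}
M=\Z u\oplus M'\qquad\text{and}\qquad \Z^k/M\cong \Z^{k-1}/M'.
\end{equation}

Fix $n\ge 2$ and put $d=n-1$. Taking $u=(1,\ldots,1)$ and $i=n$ in \eqref{eq:split} gives an injection from the subrings of $\Z^n$ to $\MM_d$ that preserves the quotient group. It is onto, because $\Z(1,\ldots,1)\oplus M'$ is a subring for each $M'\in\MM_d$. This bijection is due to Liu \cite[Proposition 2.3]{Liu}, and from now on we work with $\MM_d$. Each $M\in \MM_d$ has corank at most $d$. If $M\subseteq p\Z^d$ for some $p$, then $\Z^d/M$ maps onto $\F_p^d$, so the corank is exactly $d$.

\begin{defn}
Let $\MM_{k,p}$ consist of the $M\in\MM_k$ whose index is a power of $p$, including $\Z^k$ itself. Let $\II_{k,p}=\{M\in\MM_{k,p}: M\subseteq p\Z^k\}$, and define
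\[
F_{k,p}(s)=\sum_{M\in\MM_{k,p}}\ind(M)^{-s},\qquad
G_{k,p}(s)=\sum_{M\in\II_{k,p}}\ind(M)^{-s}.
\]
\end{defn}

\noindent The members of $\II_{k,p}$ correspond to the subrings of $\Z^{k+1}$ that Liu calls \emph{irreducible}.

For $M\in\MM_d$, let $M_p=M+p^e\Z^d$, where $p^e$ is the exact power of $p$ dividing $\ind(M)$. By the Chinese remainder theorem, $M\mapsto (M_p)_p$ is a bijection from $\MM_d$ to the families in $\prod_p\MM_{d,p}$ with all but finitely many terms equal to $\Z^d$. We have $\ind(M)=\prod_p\ind(M_p)$, and $M\subseteq p\Z^d$ if and only if $M_p\in\II_{d,p}$. In particular, the subring zeta function of $\Z^n$ is
\[
Z(s)=\sum_{M\in\MM_d}\ind(M)^{-s}=\prod_p F_{d,p}(s).
\]

Here is the theorem of du Sautoy and Grunewald.

\begin{thm}\cite[Theorem 1.7 and Lemma 4.15]{dSG}\label{thm:dSG}
Let $L$ be a ring, not necessarily with identity, whose additive group is isomorphic to $\Z^d$. Let $a_L(m)$ be the number of multiplicatively closed subgroups of index $m$ in $L$, and let $\alpha_L$ be the abscissa of convergence of $\sum_m a_L(m)m^{-s}$.
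\begin{enumerate}
\item There are a real number $c>0$ and an integer $b\ge 0$ such that, as $X\to\infty$,
\[
N_L(X):=\sum_{m<X}a_L(m)\sim cX^{\alpha_L}(\log X)^b.
\]
\item For every $p$, the local factor $\sum_{e\ge 0}a_L(p^e)p^{-es}$ converges at $s=\alpha_L$.
\end{enumerate}
\end{thm}

Let $\alpha$ be the abscissa of convergence of $Z(s)$. We record three facts:
\begin{equation}\label{eq:alpha}
\alpha\ge 1,\qquad Z(\alpha)=\infty,\qquad F_{d,p}(\alpha)<\infty\ \text{ for every } p.
\end{equation}
The first holds because $m\Z\times\Z^{d-1}\in\MM_d$ for all $m\ge 1$. The second follows from Theorem \ref{thm:dSG} (1) and the identity $Z(s)=s\int_1^\infty N_n(X)X^{-s-1}\,dX$, valid for $s>0$. The third is Theorem \ref{thm:dSG} (2).

We can now sieve by finitely many primes.

\begin{prop}\label{prop:sieve}
Let $P$ be a finite set of primes, and let $\mathcal A$ be the set of $M\in\MM_d$ such that $M\not\subseteq p\Z^d$ for every $p\in P$. If $A(X)$ counts the members of $\mathcal A$ of index less than $X$, then
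\[
\lim_{X\to\infty}\frac{A(X)}{N_n(X)}=\prod_{p\in P}\left(1-\frac{G_{d,p}(\alpha)}{F_{d,p}(\alpha)}\right).
\]
\end{prop}

\begin{proof}
Let $Q$ be the product of the primes in $P$. Each $q\Z^d$ is a ring, and inclusion-exclusion gives
\[
A(X)=\sum_{q\mid Q}\mu(q)\,N_{q\Z^d}(X/q^d).
\]
By Theorem \ref{thm:dSG} (1), each ratio $N_{q\Z^d}(X/q^d)/N_n(X)$ is asymptotic to a function of the form $cX^a(\log X)^b$ with $a,b$ real. The ratio is at most $1$, so it converges. Hence $A(X)/N_n(X)$ has a limit $\delta$.

It remains to identify $\delta$ with the Dirichlet density of $\mathcal A$. For $s>\alpha$,
\[
\sum_{M\in\mathcal A}\ind(M)^{-s}-\delta Z(s)=s\int_1^\infty\bigl(A(X)-\delta N_n(X)\bigr)X^{-s-1}\,dX.
\]
The right side is $o(Z(s))$ as $s\to\alpha^+$, because $A(X)-\delta N_n(X)=o(N_n(X))$ and $Z(s)\to\infty$. On the other hand, the bijection $M\mapsto(M_p)_p$ gives
\[
\sum_{M\in\mathcal A}\ind(M)^{-s}=Z(s)\prod_{p\in P}\left(1-\frac{G_{d,p}(s)}{F_{d,p}(s)}\right).
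\]
Divide by $Z(s)$ and let $s\to\alpha^+$, using $F_{d,p}(\alpha)<\infty$.
\end{proof}

\section{Subrings of corank $n-1$ and the proof of Theorem \ref{thm:main}}\label{sec:main}

Isham and Kaplan use a condition at one prime to show that a positive proportion of subrings have corank $n-1$ \cite[Theorem 5.4]{IK}. We use all primes, and we need two local estimates. The first is the heart of the argument, and its proof occupies the next section.

\begin{thm}\label{thm:local}
There is a constant $C>0$, depending only on $d$, such that for every $p$ and every $s\ge 1$,
\[
F_{d,p}(s)\le 1+C\bigl(p^{-s}+G_{d,p}(s)\bigr).
\]
\end{thm}

The second is the only place where the hypothesis $n\ge 6$ enters. The construction is the one behind the lower bounds of Brakenhoff \cite{brakenhoff} and Isham \cite{isham}. For $n=6$ it gives $p^6$ subrings of index $p^7$, whose relevance to this problem was pointed out by Chinta and Takloo-Bighash; see \cite[Proposition 3.15]{IK} and \cite{akkm}.

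\begin{prop}\label{prop:family}
If $d\ge 5$, then $G_{d,p}(1)\ge 1/p$ for every $p$.
\end{prop}

\begin{proof}
Any subgroup $M$ with $p^2\Z^d\subseteq M\subseteq p\Z^d$ is multiplicatively closed, since its products lie in $p^2\Z^d$. Those of index $p^{d+2}$ in $\Z^d$ correspond to the subspaces of codimension $2$ in $\F_p^d$. The graphs of linear maps $\F_p^{d-2}\to\F_p^2$ provide $p^{2(d-2)}$ such subspaces, so $G_{d,p}(1)\ge p^{2(d-2)-(d+2)}=p^{d-6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $d\ge 5$. Write $F_p=F_{d,p}(\alpha)$ and $G_p=G_{d,p}(\alpha)$, which are finite by \eqref{eq:alpha}.

We claim that $\sum_p G_p=\infty$. If $\alpha=1$, this follows from Proposition \ref{prop:family}. If $\alpha>1$ and $\sum_pG_p$ were finite, then Theorem \ref{thm:local} would give $\sum_p(F_p-1)<\infty$. Then $Z(\alpha)=\prod_pF_p$ would be finite, contrary to \eqref{eq:alpha}.

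Theorem \ref{thm:local} also gives $F_p\le(1+2C)\max(1,G_p)$. Since each $G_p$ is finite, the claim yields
\[
\sum_p\frac{G_p}{F_p}\ge\frac1{1+2C}\sum_p\min(1,G_p)=\infty.
\]
A member of $\MM_d$ of corank at most $k\le d-1$ lies in no $p\Z^d$. By Proposition \ref{prop:sieve}, every finite set of primes $P$ therefore satisfies
\[
\limsup_{X\to\infty}\frac{H_{n,k}(X)}{N_n(X)}\le\prod_{p\in P}\left(1-\frac{G_p}{F_p}\right)\le\exp\Biggl(-\sum_{p\in P}\frac{G_p}{F_p}\Biggr).
\]
The right side tends to $0$ as $P$ increases to the set of all primes.
\end{proof}

\section{Fiber products and the proof of Theorem \ref{thm:local}}\label{sec:fiber}

In this section $p$ and $s\ge 1$ are fixed, and we abbreviate $\II_{k,p}$, $F_{k,p}(s)$, and $G_{k,p}(s)$ to $\II_k$, $F_k$, and $G_k$. We first reduce to the irreducible case. More precise reductions appear in \cite[Theorem 3.4]{Liu} and \cite[Theorem 3.12]{IK}, but a crude one is enough here.

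\begin{prop}\label{prop:reduce}
For $k\ge 2$ we have $F_k-1\le G_k+2^k(F_{k-1}-1)$.
\end{prop}

\begin{proof}
Suppose that $M\in\MM_{k,p}\setminus\II_k$ has index $p^e>1$, and choose $x\in M\setminus p\Z^k$. By Euler's theorem, $x^{e\varphi(p^e)}$ is congruent modulo $p^e$ to a nonzero vector $u\in\{0,1\}^k$. Since $p^e\Z^k\subseteq M$, we have $u\in M$. Apply \eqref{eq:split} at the first nonzero coordinate of $u$. It shows that $M$ is determined by $u$ together with some $M'\in\MM_{k-1,p}$ of index $p^e$. There are fewer than $2^k$ choices of $u$.
\end{proof}

We now come to the gluing argument. It follows the familiar method of counting stars in a graph by summing powers of the degrees.

\begin{prop}\label{prop:glue}
For $1\le k<d$ we have $G_{k+1}\le G_k+G_d$.
\end{prop}

\begin{proof}
Let $\pi\colon\Z^{k+1}\to\Z^k$ forget the last coordinate. For $M\in\II_{k+1}$, let $m(M)$ be the least positive integer such that $(0,\ldots,0,m(M))\in M$. Then $\ind(M)=\ind(\pi(M))\,m(M)$ and $\pi(M)\in\II_k$. Grouping the $M$ by their projections gives
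\begin{equation}\label{eq:first}
G_{k+1}=\sum_{S\in\II_k}\ind(S)^{-s}\,w(S),\qquad\text{where}\quad
w(S)=\sum_{\substack{M\in\II_{k+1}\\ \pi(M)=S}}m(M)^{-s}.
\end{equation}

Put $r=d-k$. Given $M_1,\ldots,M_r\in\II_{k+1}$ with the same projection $S$, not necessarily distinct, form the fiber product
\[
T=\{(x,y_1,\ldots,y_r)\in\Z^k\times\Z^r : (x,y_i)\in M_i\text{ for all } i\}.
\]
This is a multiplicatively closed subgroup of $p\Z^d$. Every $x\in S$ lifts to each $M_i$, so $T$ projects onto $S$, and the kernel is $\prod_i m(M_i)\Z$. Hence $\ind(T)=\ind(S)\prod_i m(M_i)$ and $T\in\II_d$. For the same reason, the image of $T$ under $(x,y_1,\ldots,y_r)\mapsto(x,y_i)$ is all of $M_i$, so $T$ determines the ordered tuple $(M_1,\ldots,M_r)$. Summing $\ind(T)^{-s}$ over all such tuples, we obtain
\begin{equation}\label{eq:rth}
\sum_{S\in\II_k}\ind(S)^{-s}\,w(S)^r\le G_d.
\end{equation}
Since $w\le 1+w^r$ for all $w\in[0,\infty]$, the proposition follows from \eqref{eq:first} and \eqref{eq:rth}.
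\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We have $F_1-1=G_1=\sum_{e\ge1}p^{-es}\le 2p^{-s}$. Iterating Proposition \ref{prop:reduce} gives $F_d-1\le 2^{d^2}(G_1+\cdots+G_d)$, and iterating Proposition \ref{prop:glue} gives $G_k\le G_1+(k-1)G_d$ for $1\le k\le d$. Therefore
\[
F_d-1\le 2^{d^2}\bigl(2d\,p^{-s}+d^2G_d\bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{akkm}
S.~Atanasov, N.~Kaplan, B.~Krakoff, and J.~H. Menzel.
\newblock Counting finite index subrings of $\mathbb{Z}^n$.
\newblock {\em Acta Arith.}, 197:221--246, 2021.

\bibitem{BPS}
A.~Blas Pereda and D.~Sulca.
\newblock Counting subalgebras of $\mathfrak{o}^n$, 2026, arXiv:2603.17286.

\bibitem{brakenhoff}
J.~Brakenhoff.
\newblock {\em Counting problems for number rings}.
\newblock PhD thesis, Leiden University, 2009.

\bibitem{CKK}
G.~Chinta, N.~Kaplan, and S.~Koplewitz.
\newblock The cotype zeta function of $\mathbb{Z}^d$.
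\newblock {\em Indag. Math.}, 34(3):643--659, 2023.

\bibitem{dSG}
M.~du~Sautoy and F.~Grunewald.
\newblock Analytic properties of zeta functions and subgroup growth.
\newblock {\em Ann. of Math. (2)}, 152(3):793--833, 2000.

\bibitem{isham}
K.~Isham.
\newblock Lower bounds for the number of subrings in $\mathbb{Z}^n$.
\newblock {\em J. Number Theory}, 234:363--390, 2022.

\bibitem{IK}
K.~Isham and N.~Kaplan.
\newblock Most subrings of $\mathbb{Z}^n$ have large corank (with an appendix by G.~Chinta), 2024, arXiv:2412.18692.

\bibitem{kmt}
N.~Kaplan, J.~Marcinek, and R.~Takloo-Bighash.
\newblock Distribution of orders in number fields.
\newblock {\em Res. Math. Sci.}, 2, 2015.

\bibitem{Liu}
R.~Liu.
\newblock Counting subrings of $\mathbb{Z}^n$ of index $k$.
\newblock {\em J. Combin. Theory Ser. A}, 114:278--299, 2007.

\bibitem{ns}
P.~Q. Nguyen and I.~E. Shparlinski.
\newblock Counting co-cyclic lattices.
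\newblock {\em SIAM J. Discrete Math.}, 30(3):1358--1370, 2016.

\bibitem{petro}
V.~M. Petrogradsky.
\newblock Multiple zeta functions and asymptotic structure of free abelian groups of finite rank.
\newblock {\em J. Pure Appl. Algebra}, 208(3):1137--1158, 2007.

\bibitem{Ray}
A.~Ray.
\newblock Subrings of $\mathbb{Z}^n$ of prime-power index and modular forms, 2026, arXiv:2612.06372.

\end{thebibliography}

\end{document}
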